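\documentclass[twoside,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rad}{\mathcal R}
\newcommand{\rad}{{\rm rad\,}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\ell^{\,1}}
\newcommand{\li}{\ell^{\,\infty}}

\title[The Radical of the Bidual and C*-Simplicity]{The Radical of the Bidual of a Group Algebra and C*-Simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
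We determine the Jacobson radical of $\lo(G)''$, with the first Arens product, for every countable, non-trivial, C*-simple group $G$, and in particular for the free group $F_2$. It is nilpotent of index $3$. Conversely, we prove that if $G$ is countable and non-amenable and the radical has cube zero, then $G$ is C*-simple modulo a finite normal subgroup. We then show that the radical of $\lo(\Z)''$ is not nilpotent, and that the two Arens products on $\lo(G)''$ have different radicals for every countable, non-amenable group $G$. These results answer questions of White which go back to the memoir of Dales and Lau.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $G$ be a discrete group. The bidual $\lo(G)''$ of its group algebra carries two Arens products, $\Box$ and $\Diamond$. This article is about the Jacobson radical
$$\Rad(G) = \rad(\lo(G)'', \Box).$$
Our main result describes $\Rad(G)$ for a large class of non-amenable groups, and shows that it detects the simplicity of the reduced group C*-algebra.

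Civin and Yood \cite{CY} noticed that a difference of two invariant means lies in $\Rad(G)$, and Granirer \cite{G63, G73} showed that $\Rad(G)$ is non-separable when $G$ is infinite and amenable. Dales and Lau \cite[Chapter 14, Question 3]{DL} asked whether the radical always has square zero, and whether the two Arens products on the bidual of a Beurling algebra can have different radicals. White answered the first question by showing that $\Rad(\Z^2)^{\Box 2} \neq \{0\}$, and he proved that $\Rad(G)$ is not nilpotent when $G = \oplus_{i=1}^\infty \Z$ \cite{W1} or when $G$ is an amenable branch group \cite{W2}. He answered the second by constructing a non-symmetric weight on the free group $F_3$ \cite{W3}.

These works produce elements of $\Rad(G)$ from invariant means on subgroups, but they do not describe it, and they leave three problems open. The first is to say anything about the radical for a free group; even whether it is non-zero is asked in \cite[Section 6]{W1} and \cite[Section 3]{W3}. The second is whether $\Rad(\Z)^{\Box 2} = \{0\}$ \cite[Section 6]{W1}, \cite[Section 1]{W2}. The third is whether the two radicals can differ when there is no weight \cite[Section 3]{W3}. We shall solve all three.

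Call a mean on $G$ a \textit{boundary mean} if it belongs to a minimal non-empty, weak-* compact, convex, left-invariant set of means. For an amenable group these are just the invariant means. Regarding $\lo(G)''$ as the space of measures on the Stone--\v{C}ech compactification $\beta G$, we write $J(G)$ for the set of measures which are absolutely continuous with respect to $\sum_{n} 2^{-n}\kappa_n$ for some sequence $(\kappa_n)$ of boundary means. Recall that $G$ is \textit{C*-simple} if $C^*_r(G)$ is simple. We say that $G$ is \textit{almost C*-simple} if $G/K$ is C*-simple for some finite normal subgroup $K$.

\begin{theorem} \label{1.1}
Let $G$ be a countable, non-amenable group. Then $\Rad(G)^{\Box 2} \neq \{0\}$, and the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $G$ is almost C*-simple;
\item[{\rm (b)}] $\Rad(G)^{\Box 3} = \{0\}$;
\item[{\rm (c)}] $\Rad(G) = \{ \Phi \in J(G) : J(G) \Box \Phi \Box J(G) = \{0\} \}$.
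\end{enumerate}
\end{theorem}

Thus (c) identifies the radical for the non-abelian free groups \cite{Po}, and more generally for all countable acylindrically hyperbolic groups \cite{DGO}. Since C*-simple groups have no non-trivial amenable normal subgroups, we also obtain a characterization of C*-simplicity: a countable, non-amenable group without non-trivial finite normal subgroups is C*-simple if and only if $\Rad(G)^{\Box 3} = \{0\}$. By the examples of Le Boudec \cite{LB}, this is strictly stronger than having trivial amenable radical.

The radical for $\Z$ turns out to be much further from nilpotent than the radical for $F_2$. In Section 6 we shall prove the following.

\begin{theorem} \label{1.2}
Let $G = \Z$ or, more generally, let $G$ be an infinite group which is virtually soluble or has infinite centre. Then $\Rad(G)$ contains nilpotent elements of every index, and it contains non-nilpotent elements.
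\end{theorem}

\begin{corollary} \label{1.3}
Let $G$ be an infinite, finitely generated, linear group. Then $\Rad(G)^{\Box 2} \neq \{0\}$, and $\Rad(G)^{\Box 3} = \{0\}$ if and only if the amenable radical of $G$ is finite.
\end{corollary}

In Section 7 we compare the two products. A group is \textit{ICC} if it is non-trivial and each conjugacy class other than $\{e\}$ is infinite.

\begin{theorem} \label{1.4}
Let $G$ be a countable group which has an ICC quotient. Then $\lo(G)''$ contains an element which is radical for $\Box$ but is not quasi-nilpotent for $\Diamond$. In particular $\rad(\lo(G)'', \Box) \neq \rad(\lo(G)'', \Diamond)$.
\end{theorem}
\noindent
The hypothesis holds for every countable, non-amenable group (factor out the amenable radical), and for every finitely generated group which is not virtually nilpotent \cite{FV}.

Our main tool is the Furstenberg boundary \cite{Fu}, whose connection with C*-simplicity is due to Kalantar and Kennedy \cite{KK} and to Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO}. Its rigidity takes the place of invariance in Civin and Yood's argument. The harder part of Theorem \ref{1.1} is the upper bound on the radical, which has two steps. In Section 3 we use adjoints of Hilbert space operators to show that $J(G) \Box \Rad(G) \Box J(G) = \{0\}$ for every group. In Section 4 we show that $\Rad(G) \subset J(G)$ under (a), by making a multiple of any element outside $J(G)$ act as a surjection. That step is related to the familiar construction of right cancellable points of $\beta G$ from sparse sets \cite[Chapter 8]{HS}, and it uses the disjointification argument of Rosenthal \cite{Ro}. The converse implication is proved in Section 5.

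\section{Background and Notation}
\noindent
Let $G$ be a discrete group with identity $e$. We identify $\lo(G)'$ with $\li(G) = C(\beta G)$, and $\lo(G)''$ with $M(\beta G)$. For $X \subset G$ and $\Phi \in \lo(G)''$ we write $\chi_X$ for the indicator function, $\Phi(X) = \langle \Phi, \chi_X \rangle$, and $\Phi|_X$ for the functional $\varphi \mapsto \langle \Phi, \chi_X \varphi \rangle$. We say that $\Phi$ is \textit{concentrated on $X$} if $\Phi|_X = \Phi$. The total variation of $\Phi$ is $|\Phi|$, and a \textit{mean} is a positive element of norm $1$. For a subgroup $H$, we regard $\li(G/H)$ as the space of functions in $\li(G)$ which are constant on each coset $sH$.

Put $(s \cdot \varphi)(t) = \varphi(s^{-1}t)$ for $s, t \in G$ and $\varphi \in \li(G)$. The first Arens product is given by
$$\langle \Psi \Box \Phi, \varphi \rangle = \langle \Psi, T_\Phi \varphi \rangle, \quad \text{where} \quad (T_\Phi \varphi)(s) = \langle \Phi, s^{-1} \cdot \varphi \rangle .$$
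It is weak-* continuous in $\Psi$. The map $\Phi \mapsto T_\Phi$ is an isometric algebra isomorphism from $\lo(G)''$ onto the algebra of bounded, $G$-equivariant operators on $\li(G)$. We have $|T_\Phi \varphi| \leq T_{|\Phi|}|\varphi|$, and so $|\Psi \Box \Phi| \leq |\Psi| \Box |\Phi|$. We often omit the product symbol after an element of $\lo(G)$, and write $s\Phi$ for $\delta_s \Box \Phi$; thus $(T_\Phi\varphi)(s) = \langle s\Phi, \varphi \rangle$. Central elements of $\lo(G)$ remain central in $\lo(G)''$.

For an ideal $I$, the statement $I^{\Box n} = \{0\}$ means that every product of $n$ elements of $I$ vanishes. An element $\Phi$ is \textit{nilpotent of index $n$} if $\Phi^{\Box n} = 0 \neq \Phi^{\Box (n-1)}$. The radical of a unital Banach algebra is closed, and is the largest ideal consisting of quasi-nilpotent elements (see \cite{D}). We shall repeatedly use the following two tests.

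\begin{lemma} \label{2.1}
Let $\Phi \in \lo(G)''$.
\begin{enumerate}
\item[{\rm (i)}] If $\Phi \Box \Psi \Box \Phi = 0$ for every $\Psi \in \lo(G)''$, then $\Phi \in \Rad(G)$.
\item[{\rm (ii)}] If $T_\Phi V = V$ for some non-zero, closed subspace $V$ of $\li(G)$, then $\Phi$ is not quasi-nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the ideal generated by $\Phi$ has square zero. In (ii), the open mapping theorem gives $c>0$ such that the image under $T_\Phi$ of the unit ball of $V$ contains $c$ times that ball. Hence $\|T_\Phi^n\| \geq c^n \ (n \in \N)$.
\end{proof}

A \textit{$G$-boundary} is a compact $G$-space $Y$ which is minimal and strongly proximal. Equivalently, for every $\rho$ in the set $\Prob(Y)$ of regular probability measures, every non-empty open $U \subset Y$, and every $\eps > 0$,
\begin{equation} \label{eq2.1}
\rho(g^{-1}U) > 1 - \eps \quad \text{for some } g \in G.
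\end{equation}
The \textit{Furstenberg boundary} $\partial G$ is the $G$-boundary of which all others are quotients. We write $G_y$ for the stabilizer of $y \in \partial G$, and $\Fix(s)$ for the set of points fixed by $s \in G$. We need the following results, all of which can be found in \cite[Sections 2 and 3]{BKKO}.
\begin{enumerate}
\item[(F1)] There is an equivariant, unital, positive linear map $E_0 \colon \li(G) \to C(\partial G)$.
\item[(F2)] The only equivariant, unital, positive linear map $C(\partial G) \to C(\partial G)$ is the identity.
\item[(F3)] Each $G_y$ is amenable, $\partial G$ is extremally disconnected, and each $\Fix(s)$ is clopen.
\item[(F4)] $G$ is C*-simple if and only if it acts freely on $\partial G$, if and only if it acts freely on some $G$-boundary.
\end{enumerate}
We fix a map $E_0$ as in (F1). By (F3), if $G$ is non-amenable then every $G_y$ has infinite index, so that $\partial G$ is infinite.

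\begin{lemma} \label{2.2}
A group $G$ is almost C*-simple if and only if $G_y$ is finite for some $y \in \partial G$. In this case all the $G_y$ are equal to a single finite normal subgroup.
\end{lemma}

\begin{proof}
If $G/K$ is C*-simple, then $\partial(G/K)$ is a $G$-boundary with all stabilizers equal to $K$. It is a quotient of $\partial G$, and so $G_y \subset K \ (y \in \partial G)$.

Conversely, suppose that $K = G_y$ is finite. The set of $y'$ with $|G_{y'}| > |K|$ is open by (F3), is invariant, and omits $y$, so it is empty. Hence every point of the non-empty open set $U = \bigcap_{s \in K} \Fix(s)$ has stabilizer exactly $K$. Given $y' \in \partial G$, \eqref{eq2.1} provides $g$ with $gy, gy' \in U$, and it follows that $G_{y'} = G_y$. Thus $K$ is normal and $\partial G$ is a free $G/K$-boundary, so that (F4) applies.
\end{proof}

\section{Boundary Means and the Ideal $J(G)$}
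\noindent
In this section $G$ is an arbitrary group.

\begin{definition}
A \textit{boundary expectation} is an equivariant, unital, positive linear map $E \colon \li(G) \to C(\partial G)$. For $\lambda \in M(\partial G)$, we define the equivariant map $P_\lambda \colon C(\partial G) \to \li(G)$ by
$$(P_\lambda u)(s) = \int_{\partial G} u(sy) \, {\rm d}\lambda(y) \quad (s \in G, \ u \in C(\partial G)),$$
and we abbreviate $P_{\delta_y}$ to $P_y$.
\end{definition}

Observe that $T_{\lambda \circ E} = P_\lambda E$, and that $ET_m$ is a boundary expectation whenever $m$ is a mean. By (F2), $ET_mP_\rho$ is the identity for every mean $m$ and every $\rho \in \Prob(\partial G)$. By linearity,
\begin{equation} \label{eq3.1}
E \, T_\Psi P_\lambda = \langle \Psi, 1 \rangle \, \lambda(\partial G) \, {\rm id}_{C(\partial G)} \quad (\Psi \in \lo(G)'', \ \lambda \in M(\partial G)).
\end{equation}

\begin{lemma} \label{3.2}
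\begin{enumerate}
\item[{\rm (i)}] The boundary means are exactly the functionals $\rho \circ E$, where $\rho \in \Prob(\partial G)$ and $E$ is a boundary expectation.
\item[{\rm (ii)}] $J(G)$ is a closed, two-sided ideal of $\lo(G)''$.
\item[{\rm (iii)}] Let $E, E'$ be boundary expectations and let $y, y' \in \partial G$. Then $\delta_y \circ (E - E')$ and $(\delta_y - \delta_{y'}) \circ E$ belong to $\Rad(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\Lambda_E = \{ \rho \circ E : \rho \in \Prob(\partial G) \}$ is compact, convex and invariant. It is minimal because, by \eqref{eq2.1}, $\Prob(\partial G)$ is. Conversely, a compact, convex, invariant set which contains a mean $m$ contains $m' \Box m$ for every mean $m'$, and hence contains $\Lambda_{E_0T_m}$.

(ii) The space $J(G)$ is the closed linear span of the functionals $\varphi \mapsto \langle \kappa, f \varphi \rangle$, where $\kappa$ is a boundary mean and $f \in \li(G)$. If $\kappa = \rho \circ E$ and $m$ is a mean, then $m \Box \kappa = (m \circ P_\rho) \circ E$ and $\kappa \Box m = \rho \circ (ET_m)$ are boundary means. The claim now follows from the inequality $|\Psi \Box \Phi| \leq |\Psi| \Box |\Phi|$.

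(iii) By \eqref{eq3.1}, we have $(E - E')T_\Psi P_y = 0$ and $ET_\Psi (P_y - P_{y'}) = 0$ for every $\Psi$. Hence Lemma \ref{2.1}(i) applies to both elements.
\end{proof}

\begin{proposition} \label{3.3}
We have $J(G) \Box \Rad(G) \Box J(G) = \{0\}$. Consequently
$$\Rad(G) \cap J(G) = \{ \Phi \in J(G) : J(G) \Box \Phi \Box J(G) = \{0\} \}.$$
\end{proposition}

\begin{proof}
The set on the right is an ideal with cube zero, so the second statement follows from the first.

Let $\Psi \in \Rad(G)$ have norm $1$. Let $E_1, E_2$ be boundary expectations, let $\rho \in \Prob(\partial G)$, and let $f \in \li(G)$ satisfy $\|f\| \leq 1$. Define $\Phi$ by $\langle \Phi, \varphi \rangle = (\rho \circ E_2)(\varphi \overline{f})$, and set $A = T_\Psi T_\Phi$. We shall show that
\begin{equation} \label{eq3.2}
E_1(|A\varphi|^2) = 0 \quad (\varphi \in \li(G)).
\end{equation}
By the Cauchy--Schwarz inequality, this implies that $\Phi' \Box \Psi \Box \Phi = 0$ whenever $|\Phi'|$ is dominated by a multiple of a mean $\rho' \circ E_1$. Such elements $\Phi$ and $\Phi'$ span dense subspaces of $J(G)$, and so the result will follow.

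For $i = 1,2$ and $y \in \partial G$, let $H_{i,y}$ be the Hilbert space obtained from $\li(G)$ and the semi-inner product $(\varphi | \psi)_{i,y} = E_i(\varphi \overline{\psi})(y)$. We use the same symbol for a function and for its image in $H_{i,y}$. By equivariance,
\begin{equation} \label{eq3.3}
(T_\Phi \varphi)(s) = \int (\varphi \, | \, s \cdot f)_{2, sy} \, {\rm d}\rho(y) \quad (s \in G).
\end{equation}
Our basic estimate is that, for $\xi \in \li(G)$ and $0 \leq u \in C(\partial G)$,
\begin{equation} \label{eq3.4}
|\xi| \leq P_\rho u \quad \Longrightarrow \quad \|T_\Psi \xi\|_{1,y} \leq u(y) \quad (y \in \partial G).
\end{equation}
Indeed, $|T_\Psi \xi|^2 \leq T_{|\Psi|}P_\rho(u^2)$, and we may apply $E_1$ and use \eqref{eq3.1}. By \eqref{eq3.3}, we may take $\xi = T_\Phi \varphi$ and $u(y) = \|\varphi\|_{2,y}$. This shows that $A$ induces a contraction $A_y \colon H_{2,y} \to H_{1,y}$ for each $y$.

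Now define $\Theta \in \lo(G)''$ by $\langle \Theta, \eta \rangle = (\rho \circ E_1)(\eta \, \overline{Af})$, and set $Q = T_\Psi T_\Theta$. Since $\Psi \in \Rad(G)$, the operator $Q$ is quasi-nilpotent. Since $A$ is equivariant,
\begin{equation} \label{eq3.5}
(T_\Theta \eta)(s) = \int (\eta \, | \, A(s \cdot f))_{1,sy} \, {\rm d}\rho(y) = \int (A_{sy}^* \eta \, | \, s \cdot f)_{2,sy} \, {\rm d}\rho(y).
\end{equation}
For $\eta \in \li(G)$, the function
$$N_\eta(y) = \|A_y^*\eta\|_{2,y}^2 = \sup_{\varphi \in \li(G)} \left( 2 \, {\rm Re} \, (A\varphi | \eta)_{1,y} - \|\varphi\|_{2,y}^2 \right)$$
is bounded and lower semicontinuous on $\partial G$. Hence it is continuous at each point of a dense $G_\delta$ set. We claim that, at each point of continuity $y_0$,
\begin{equation} \label{eq3.6}
Q\eta = A_{y_0}A_{y_0}^*\eta \quad \text{in } H_{1,y_0}.
\end{equation}
To see this, take $\varphi \in \li(G)$ and $\eps > 0$. The function $d(y) = \|\varphi - A_y^*\eta\|_{2,y}$ is bounded, and $d^2 - N_\eta$ is continuous, so that $d$ is continuous at $y_0$. Hence there is $u \in C(\partial G)$ with $u \geq d$ and $u(y_0) \leq d(y_0) + \eps$. By \eqref{eq3.3} and \eqref{eq3.5}, $|T_\Phi \varphi - T_\Theta \eta| \leq P_\rho u$. Applying \eqref{eq3.4} and letting $\eps \to 0$, we obtain
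$$\|A\varphi - Q\eta\|_{1,y_0} \leq \|\varphi - A_{y_0}^*\eta\|_{2,y_0}.$$
Letting $\varphi$ tend to $A_{y_0}^*\eta$ in $H_{2,y_0}$ gives \eqref{eq3.6}.

Finally, fix $\varphi \in \li(G)$ and put $\eta = A\varphi$. By Baire's theorem, there is a dense set of points $y$ at which all of the functions $N_{Q^n\eta} \ (n \geq 0)$ are continuous. For such a point, \eqref{eq3.6} gives $Q^n\eta = (A_yA_y^*)^n\eta$ in $H_{1,y}$, and so $\|(A_yA_y^*)^n \eta\|_{1,y}^{1/n} \to 0$. As $A_yA_y^*$ is a positive operator, the spectral theorem implies that $A_y^*\eta = 0$. Hence $\|A\varphi\|_{1,y}^2 = (\varphi | A_y^*\eta)_{2,y} = 0$. The continuous function $E_1(|A\varphi|^2)$ therefore vanishes on a dense set, and \eqref{eq3.2} follows.
\end{proof}

\section{The Radical for Almost C*-Simple Groups}
\noindent
Throughout this section $G$ is countable, non-amenable and almost C*-simple, and $K$ is the finite normal subgroup from Lemma \ref{2.2}. We shall prove the following.

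\begin{proposition} \label{4.1}
We have $\Rad(G) \subset J(G)$.
\end{proposition}

Fix $\Phi \in \lo(G)'' \setminus J(G)$; we must show that $\Phi \notin \Rad(G)$. Write $\Phi = \Phi_a + \Phi_s$, where $\Phi_a \in J(G)$ and $\Phi_s \neq 0$ is singular to every element of $J(G)$. Left translations preserve $J(G)$, and so they respect this decomposition.

We begin with a reduction which is needed only when $K \neq \{e\}$. The set
$$I = \{ a \in \C K : ax\Phi_s = 0 \ (x \in G) \}$$
is a proper ideal of the semisimple algebra $\C K$, and it is invariant under conjugation by $G$. Hence $I = (\delta_e - z)\C K$ for a non-zero idempotent $z \in \C K$ which is central in $\lo(G)$, and $z\Phi_s = \Phi_s$. Replacing $\Phi$ by a scalar multiple of $z\Phi$, which does not change $I$, we may suppose that
$$z\Phi = \Phi \quad \text{and} \quad \|\Phi\| = 1.$$

Let $L$ be the centralizer of $K$ in $G$, a normal subgroup of finite index $d$. For $a \in \C K$, the number $\|ax\Phi_s\| = \|(x^{-1}ax)\Phi_s\|$ depends only on the coset $xL$. The sum of these $d$ numbers defines a norm on the finite-dimensional space $z\C K$. Hence there is $c \in (0,1)$ such that
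\begin{equation} \label{eq4.1}
\sum_{xL \in G/L} \|ax\Phi_s\| \geq 4dc\|a\| \quad (a \in z\C K).
\end{equation}
Finally, set $\nu = |\Phi|$ and $E = E_0T_\nu$. Then $\nu$ is a mean which dominates $|\Phi_s|$, and $E$ is a boundary expectation.

The first lemma shows that we can average the translates of $\Phi$ without causing cancellation in $\Phi_s$. This is where the hypothesis on $G$ enters.

\begin{lemma} \label{4.2}
Let $F = FK$ be a finite subset of $G$, let $W \subset G$, and let $\eta > 0$. Then there is a finitely supported probability measure $\mu$ on $G$ such that:
\begin{enumerate}
\item[{\rm (i)}] $\|a\mu\Phi_s\| \geq c\|a\|$ for every $a \in z\lo(F)$;
\item[{\rm (ii)}] $(t\mu\nu)(W) \leq \|E\chi_W\| + \eta$ for every $t \in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H$ consist of the indicator functions of the $d$ cosets of $L$, together with the functions $h_t \colon x \mapsto (tx\nu)(W)$ for $t \in F$. All of these take values in $[0,1]$. Put $\eps = \min\{\eta, 1/(2d)\}$, and fix an integer $n > 4|\mathcal H|/\eps^2$.

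Let $F_0 \subset F$ contain one point of each coset of $K$ in $F$. Since $\partial G$ is infinite and every stabilizer equals $K$, we may choose $y_1, \ldots, y_n \in \partial G$ so that the points $ty_i \ (t \in F_0, \ i \leq n)$ are distinct. Choose clopen sets $V_i \ni y_i$ such that the sets $tV_i$ are pairwise disjoint. Fix any $y_0 \in \partial G$, and let $O_i = \{ g \in G : gy_0 \in V_i \}$. Then $KO_i = O_i$, and the sets $tO_i \ (t \in F_0, \ i \leq n)$ are pairwise disjoint.

Consider the means $m_i = \delta_{y_i} \circ E_0$. Since $\chi_{O_i} = P_{y_0}\chi_{V_i}$, equation \eqref{eq3.1} gives $\langle m_i, T_\nu \chi_{O_i} \rangle = 1$. Hence $m_i$ is concentrated on
$$X_i = \{ x \in G : (x\nu)(G \setminus O_i) < c/2 \}.$$
Since $h_t = T_\nu(t^{-1} \cdot \chi_W)$, we also have
$$\langle m_i, h_t \rangle = (E\chi_W)(ty_i) \leq \|E\chi_W\| \quad (t \in F).$$
Moreover, $m_i(C) = 1/d$ for each coset $C$ of $L$. Indeed, $y \mapsto (E_0\chi_C(y))_{C \in G/L}$ is a continuous, equivariant map from $\partial G$ to a Euclidean space on which $G$ acts by permuting the coordinates transitively. As $\partial G$ is proximal and the latter action is isometric, the map is constant, and so all of its coordinates are equal.

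Choose a finitely supported probability measure $\theta_i$ on $X_i$ such that $|\langle \theta_i - m_i, h \rangle| < \eps/2$ for all $h \in \mathcal H$. Let $x_1, \ldots, x_n$ be independent random elements with laws $\theta_1, \ldots, \theta_n$. For each $h \in \mathcal H$, Chebyshev's inequality shows that $\frac1n \sum_i h(x_i)$ differs from its expectation by $\eps/2$ or more with probability at most $4/(n\eps^2) < 1/|\mathcal H|$. Hence there exist $x_i \in X_i$ such that $\mu = \frac1n \sum_i \delta_{x_i}$ satisfies
$$\Big| \langle \mu, h \rangle - \frac1n \sum_{i=1}^n \langle m_i, h \rangle \Big| < \eps \quad (h \in \mathcal H).$$
Taking $h = h_t$ gives (ii). Also $\mu$ gives mass at least $1/(2d)$ to each coset of $L$, so that, by \eqref{eq4.1},
$$\frac1n \sum_{i=1}^n \|bx_i\Phi_s\| \geq 2c\|b\| \quad (b \in z\C K).$$

Let $a \in z\lo(F)$, and write $a = \sum_{t \in F_0} ta_t$ with $a_t \in z\C K$. Since $x_i \in X_i$ and $KO_i = O_i$, the restriction of $ta_tx_i\Phi_s$ to $G \setminus tO_i$ has norm at most $c\|a_t\|/2$. As the sets $tO_i$ are disjoint, it follows that
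$$\|a\mu\Phi_s\| \geq \frac1n \sum_{t \in F_0} \sum_{i=1}^n \big( \|a_tx_i\Phi_s\| - c\|a_t\| \big) \geq c \sum_{t \in F_0} \|a_t\| = c\|a\|,$$
which is (i).
\end{proof}

\begin{lemma} \label{4.3}
Let $\sigma, \alpha \in \lo(G)''$ be positive, with $\alpha \in J(G)$ and $\sigma$ singular to every element of $J(G)$, and let $\eps > 0$. Then there is $U \subset G$ such that
$$\sigma(G \setminus U) + \alpha(U) + \|E\chi_U\| < \eps.$$
\end{lemma}

\begin{proof}
For $u \in \li(G)$ with $0 \leq u \leq 1$ and $\rho \in \Prob(\partial G)$, set
$$\gamma(u, \rho) = \langle \sigma, 1-u \rangle + \langle \alpha + \rho \circ E, u \rangle.$$
This is affine in each variable, and weak-* continuous in $\rho$. For each $\rho$ we have $\inf_u \gamma(u,\rho) = 0$, because $\sigma$ is singular to $\alpha + \rho \circ E$. Since $\Prob(\partial G)$ is compact, the minimax theorem \cite{Fan} gives $u$ with $\max_\rho \gamma(u, \rho) < \eps/2$. Take $U = \{ x \in G : u(x) > 1/2 \}$.
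\end{proof}

\begin{proof}[Proof of Proposition \ref{4.1}]
Let $\eta = c/12$, and let $F_n = F_nK$ be finite sets increasing to $G$. We shall construct probability measures $\mu_n \in \lo(G)$ and pairwise disjoint sets $U_n \subset G$ such that, with $W_n = \bigcup_{k<n} U_k$,
\begin{align}
\|E\chi_{U_n}\| &\leq 2^{-n}\eta, \label{eq4.2} \\
(t\mu_n\nu)(W_n) &\leq 2\eta && (t \in F_n), \label{eq4.3} \\
\|(a\mu_n\Phi)|_{U_n}\| &\geq \tfrac34 c\|a\| && (a \in z\lo(F_n)). \label{eq4.4}
\end{align}
Suppose that this has been done below $n$. Then $\|E\chi_{W_n}\| \leq \eta$, and Lemma \ref{4.2}, applied to $F_n$ and $W_n$, gives $\mu_n$ satisfying \eqref{eq4.3}. Apply Lemma \ref{4.3} with
$$\sigma = \sum_{t \in F_n} t\mu_n|\Phi_s|, \qquad \alpha = \sum_{t \in F_n} t\mu_n|\Phi_a|, \qquad \eps = 2^{-n}\eta$$
to obtain a set $U$, and put $U_n = U \setminus W_n$. Then \eqref{eq4.2} holds. For $a \in z\lo(F_n)$, we have
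$$\|(a\mu_n\Phi)|_{U_n}\| \geq \|a\mu_n\Phi_s\| - \big( \sigma(G \setminus U) + \alpha(U) + 2\eta \big)\|a\| \geq (c - 3\eta)\|a\|,$$
which is \eqref{eq4.4}.

Next we pass to a subsequence. Given $n \in \N$ and an infinite set $S$ of integers greater than $n$, we may split $S$ into arbitrarily many infinite pieces. For one such piece $S'$, the finitely additive measure $\sum_{t \in F_n} t\mu_n\nu$ gives $\bigcup_{k \in S'} U_k$ mass at most $\eta$. Repeating this with $n$ replaced by $\min S'$, and so on, and using \eqref{eq4.3}, we obtain an infinite set $M \subset \N$ such that
\begin{equation} \label{eq4.5}
(t\mu_n\nu)\Big( \bigcup_{k \in M \setminus \{n\}} U_k \Big) \leq 3\eta \quad (n \in M, \ t \in F_n).
\end{equation}
Let $\mu$ be a weak-* cluster point of $(\mu_n)_{n \in M}$, and let $V = T_z\li(G)$, a non-zero, closed subspace. Since $z$ is central and $z\Phi = \Phi$, we have $T_{\mu \Box \Phi} = T_zT_{\mu \Box \Phi}T_z$. We shall show that $T_{\mu \Box \Phi}V = V$.

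Take $\psi \in V$. By \eqref{eq4.4} and finite-dimensional duality, there is $\varphi_n \in \li(G)$, supported on $U_n$, with $\|\varphi_n\| \leq 2\|\psi\|/c$ and
$$\langle a\mu_n\Phi, \varphi_n \rangle = \langle a, \psi \rangle \quad (a \in z\lo(F_n)).$$
Taking $a = \delta_t * z$, we see that $\langle t\mu_n\Phi, \varphi_n \rangle = (T_z\psi)(t) = \psi(t)$ for $t \in F_n$. Let $\varphi$ be the pointwise sum $\sum_{n \in M} \varphi_n$, so that $\|\varphi\| \leq 2\|\psi\|/c$. By \eqref{eq4.5},
$$|\langle t\mu_n\Phi, \varphi \rangle - \psi(t)| \leq 3\eta\|\varphi\| \leq \tfrac12\|\psi\| \quad (n \in M, \ t \in F_n).$$
Passing to the limit, $\|T_{\mu \Box \Phi}\varphi - \psi\| \leq \frac12\|\psi\|$. The error again lies in $V$, so by successive approximation $\psi$ belongs to $T_{\mu \Box \Phi}\li(G) = T_{\mu \Box \Phi}V$. By Lemma \ref{2.1}(ii), $\mu \Box \Phi$ is not quasi-nilpotent, and so $\Phi \notin \Rad(G)$.
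\end{proof}

\section{Non-Zero Products of Radical Elements}
\noindent
In this section we complete the proof of Theorem \ref{1.1}. Throughout, $G$ is countable and non-amenable, $y$ is a point of $\partial G$, and $H = G_y$.

\begin{lemma} \label{5.1}
There exist $\Phi_1, \Phi_2 \in \Rad(G)$ and $\psi \in \li(G/H)$ such that $\langle \Phi_1 \Box \Phi_2, \psi \rangle \neq 0$.
\end{lemma}

\begin{proof}
Let $D_n$ be finite sets increasing to $G$. Since $H$ has infinite index, we can choose $g_n \in G$ inductively so that the sets $D_ng_nH$ are pairwise disjoint. Let $X = \bigcup_n D_{2n}g_{2n}H$, and let $q_1$ and $q_2$ be weak-* cluster points of $(\delta_{g_{2n}})$ and $(\delta_{g_{2n+1}})$, respectively. Then
$$T_{q_1}(\chi_X\varphi) = T_{q_1}\varphi \quad \text{and} \quad T_{q_2}(\chi_X\varphi) = 0 \quad (\varphi \in \li(G)).$$
Put $E_i = E_0T_{q_i}$. Choose $y' \neq y$, choose $u \in C(\partial G)$ with $u(y) \neq u(y')$, and let $\psi = \chi_X P_yu \in \li(G/H)$. By \eqref{eq3.1}, $E_1\psi = u$ and $E_2\psi = 0$. The elements $\Phi_1 = (\delta_y - \delta_{y'}) \circ E_1$ and $\Phi_2 = \delta_y \circ (E_1 - E_2)$ are radical by Lemma \ref{3.2}(iii), and
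$$\langle \Phi_1 \Box \Phi_2, \psi \rangle = \langle \Phi_1, P_yu \rangle = u(y) - u(y') \neq 0. \qedhere$$
\end{proof}

The next result supplies a third factor. The idea of contracting a measure into a fixed point set is taken from the proof of \cite[Theorem 3.1]{BKKO}.

\begin{proposition} \label{5.2}
Suppose that $H$ is infinite. Then there is $\Phi_3 \in \Rad(G)$ such that $T_{\Phi_3}\li(G) = \li(G/H)$.
\end{proposition}

\begin{proof}
We first construct a net $(k_\alpha)$ in $H$ which eventually leaves every finite set and satisfies
\begin{equation} \label{eq5.1}
\lim_\alpha \rho(\Fix(k_\alpha)) = 1 \quad (\rho \in \Prob(\partial G)).
\end{equation}
Let $\alpha = (\mathcal F, D)$, where $\mathcal F \subset \Prob(\partial G)$ is finite and contains $\delta_y$, and $D \subset G$ is finite and non-empty. Take a finite set $S \subset H$ with $|S| > |D|$. The set $U = \bigcap_{s \in S} \Fix(s)$ is an open neighbourhood of $y$. Applying \eqref{eq2.1} to the average of $\mathcal F$, we find $g \in G$ with $\rho(g^{-1}U) > 1 - 1/|D|$ for all $\rho \in \mathcal F$. Choose $k_\alpha \in g^{-1}Sg \setminus D$. Then $k_\alpha$ fixes each point of $g^{-1}U$, and in particular it fixes $y$. Ordering the pairs by inclusion gives the required net.

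Let $p$ be a weak-* cluster point of $(\delta_{k_\alpha})$. This is a mean which is concentrated on $H$, takes only the values $0$ and $1$ on sets, and vanishes on finite sets.

Let $D_n$ be finite sets increasing to $H$, and choose $h_n \in H$ so that the sets $D_nh_n$ are pairwise disjoint. Take an uncountable family of infinite subsets $M$ of $\N$ with pairwise finite intersections, and put $X_M = \bigcup_{n \in M} D_nh_n$. For each $h \in H$, we have $(hp)(X_M) \neq 0$ for at most one $M$ in the family. Since $H$ is countable, we may therefore fix $M$ such that $X = X_M$ satisfies
\begin{equation} \label{eq5.2}
(hp)(X) = 0 \quad (h \in H).
\end{equation}
By (F3), there is an $H$-left-invariant mean $m_0$ concentrated on $H$. Let $q$ be a weak-* cluster point of $(\delta_{h_n})_{n \in M}$, and set $m = m_0 \Box q$. Then $m$ is $H$-left-invariant, so that $T_m$ takes values in $\li(G/H)$, and $m(X) = 1$. We define
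$$\Phi_3 = m \Box (\delta_e - p).$$

Let $\Psi \in \lo(G)''$, let $k \in G$, and let $\varphi \in \li(G)$ with $\|\varphi\| \leq 1$. The function $T_m\varphi$ takes the same value at $kx$ as at $x$ whenever $xy \in \Fix(k)$. As $\Fix(k)$ is clopen, it follows that
$$|\langle (\delta_e - \delta_k) \Box \Psi \Box m, \varphi \rangle| \leq 2 \, (|\Psi| \circ P_y)(\partial G \setminus \Fix(k)).$$
Here $|\Psi| \circ P_y$ is a positive measure on $\partial G$ which does not depend on $k$. Hence $(\delta_e - p) \Box \Psi \Box m = 0$ by \eqref{eq5.1}. Therefore $\Phi_3 \Box \Psi \Box \Phi_3 = 0$, and $\Phi_3 \in \Rad(G)$.

Finally, let $\psi \in \li(G/H)$. Choose a left transversal $Z$ for $H$ in $G$, and put $\varphi = \psi \chi_{ZX}$. For $t \in Z$ and $h \in H$, the means $thp$ and $thm$ are concentrated on $tH$, where $\varphi$ agrees with $\psi(t)\chi_{tX}$. Hence $(T_p\varphi)(th) = 0$ by \eqref{eq5.2}, and $(T_m\varphi)(th) = \psi(t)$. Thus $T_{\Phi_3}\varphi = \psi$.
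\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
Lemma \ref{5.1} shows that $\Rad(G)^{\Box 2} \neq \{0\}$. Propositions \ref{3.3} and \ref{4.1} show that (a) implies (c), and it is immediate that (c) implies (b).

Suppose that (a) fails. Then $H$ is infinite by Lemma \ref{2.2}. Take $\Phi_1, \Phi_2$ and $\psi$ from Lemma \ref{5.1} and $\Phi_3$ from Proposition \ref{5.2}, and choose $\varphi$ with $T_{\Phi_3}\varphi = \psi$. Then
$$\langle \Phi_1 \Box \Phi_2 \Box \Phi_3, \varphi \rangle = \langle \Phi_1 \Box \Phi_2, \psi \rangle \neq 0,$$
and so (b) fails.
\end{proof}

\section{The Radical of $\lo(\Z)''$}
\noindent
We now prove Theorem \ref{1.2}. As in White's argument for $\oplus_{i=1}^\infty \Z$ \cite[Section 4]{W1}, we shall multiply together radical elements which come from independent directions. The group $\Z$ has no independent subgroups, and so we replace invariance under a subgroup by approximate invariance, in norm, along a lacunary sequence.

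\begin{proposition} \label{6.1}
Let $G$ be a group with infinite centre. Then there exist $h \in \li(G)$ and a bounded sequence $(\sigma_j)$ in $\lo(G)''$ such that:
\begin{enumerate}
\item[{\rm (i)}] $\sigma_j \Box \Psi \Box \sigma_j = 0$ for all $j \in \N$ and $\Psi \in \lo(G)''$;
\item[{\rm (ii)}] $\langle \sigma_{j_1} \Box \cdots \Box \sigma_{j_n}, h \rangle = 1$ whenever $j_1, \ldots, j_n$ are distinct.
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose central elements $g_i \neq e$ such that, with $B_i = \{ g_i^l : |l| \leq i \}$, each element of $G$ has at most one expression
\begin{equation} \label{eq6.1}
\prod_{i} b_i \qquad (b_i \in B_i, \text{ and } b_i = e \text{ for all but finitely many } i).
\end{equation}
For $G = \Z$ we may take $g_i = 1 \cdot 3 \cdots (2i-1)$. In general, the centre has a subgroup $Z$ which is infinite cyclic, a Pr\"ufer group, or an infinite direct sum of groups of prime order. In each case, given a finite set $D \subset Z$ and $i \in \N$, there is $g \in Z \setminus \{e\}$ such that $g^l \notin D \setminus \{e\}$ for $|l| \leq 2i$. Choose $g_i$ inductively in this way, with $D = B_1^2 \cdots B_{i-1}^2$. Uniqueness follows by considering the largest index at which two expressions differ.

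For $k \in \N$, set
$$u_k = \frac1k \sum_{l=1}^k \delta_{g_{2k}^l} \quad \text{and} \quad d_k = \delta_{g_{2k}} - \delta_e.$$
These elements are central, and $\|d_k * u_k\| \leq 2/k$. Partition $\N$ into infinite sets $I_1, I_2, \ldots$, and let $\mathcal U_j$ be a free ultrafilter containing $I_j$. Define
$$f_k = \delta_{g_{2k-1}} * d_k * \prod_{i \in I_j, \, i<k} u_i \quad (k \in I_j), \qquad \sigma_j = \lim_{k \to \mathcal U_j} f_k,$$
where the product is a convolution and the limit is taken in the weak-* topology. Then $\|\sigma_j\| \leq 2$.

(i) For $i, k \in I_j$ with $i<k$, we have $\|d_i * f_k\| \leq 4/i$, and so $\|d_i\sigma_j\| \leq 4/i$. Now $f_i$ is the product of $d_i$ and a probability measure, and $d_i$ is central in $\lo(G)''$. Hence
$$\|f_i \Box \Psi \Box \sigma_j\| \leq \|\Psi\| \, \|d_i\sigma_j\| \leq 4\|\Psi\|/i \quad (i \in I_j),$$
and we obtain (i) by letting $i \to \mathcal U_j$.

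(ii) Let $h$ be the indicator function of the set of products \eqref{eq6.1} in which $b_{2k} \neq e$ whenever $b_{2k-1} \neq e$. Take $k_r \in I_{j_r} \ (r = 1, \ldots, n)$, and expand $f_{k_1} * \cdots * f_{k_n}$ into $2^n$ terms by selecting $\delta_{g_{2k_r}}$ or $-\delta_e$ from each factor $d_{k_r}$. Since the sets $I_{j_r}$ are disjoint, each term is, up to sign, a probability measure on products of the form \eqref{eq6.1}. In these products the odd indices $i$ with $b_i \neq e$ are exactly $2k_1-1, \ldots, 2k_n-1$, and $b_{2k_r}$ is $g_{2k_r}$ or $e$ according to the selection. Hence $h$ annihilates every term except the one in which $-\delta_e$ is never selected, and $\langle f_{k_1} * \cdots * f_{k_n}, h \rangle = 1$. Taking repeated limits gives (ii).
\end{proof}

\begin{lemma} \label{6.2}
Let $N$ be a normal subgroup of a group $G$.
\begin{enumerate}
\item[{\rm (i)}] If $N$ is amenable, then $\Rad(G/N)$ is isomorphic to a subalgebra of $\Rad(G)$.
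\item[{\rm (ii)}] If $N$ has finite index, then $\Rad(N) \subset \Rad(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B = \lo(G)''$.

(i) Let $m$ be an invariant mean on $N$, regarded as an element of $B$. Then $T_m$ is a projection onto $\li(G/N)$. Hence $S \mapsto ST_m$ identifies the algebra of bounded, equivariant operators on $\li(G/N)$, which is $\lo(G/N)''$, with $m \Box B \Box m$. As for any idempotent in an algebra, the radical of this corner is $m \Box \rad(B) \Box m$.

(ii) Let $t_1, \ldots, t_d$ be a transversal. Then $B = \bigoplus_i t_i \, \lo(N)''$, and conjugation by each $t_i$ is an automorphism of $\lo(N)''$. Hence $I = \bigoplus_i t_i \, \Rad(N)$ is an ideal of $B$. Left multiplication gives a bicontinuous embedding of $B$ into $M_d(\lo(N)'')$, which maps $I$ into the radical $M_d(\Rad(N))$. Thus $I$ consists of quasi-nilpotent elements, and $I \subset \Rad(G)$.
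\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
Suppose first that $G$ has infinite centre, and take $\sigma_j$ and $h$ as in Proposition \ref{6.1}. Each $\sigma_j$ is radical by Lemma \ref{2.1}(i), and a product of these elements is zero if it has a repeated factor. Hence $\Lambda_n = \sigma_1 + \cdots + \sigma_n$ satisfies
$$\Lambda_n^{\Box(n+1)} = 0 \quad \text{and} \quad \langle \Lambda_n^{\Box n}, h \rangle = n!,$$
so that $\Lambda_n$ is nilpotent of index $n+1$. Moreover, $\Lambda = \sum_j 2^{-j}\sigma_j$ belongs to $\Rad(G)$, and for every $n$ we have
$$\langle \Lambda^{\Box n}, h \rangle = \sum_{j_1, \ldots, j_n \text{ distinct}} 2^{-(j_1 + \cdots + j_n)} > 0.$$

Now let $G$ be infinite, with a soluble normal subgroup $S$ of finite index. Let $N$ be the last term of the derived series of $S$ which has finite index in $G$. Then $N$ is normal in $G$, the group $[N,N]$ is amenable, and $N/[N,N]$ is infinite and abelian. By Lemma \ref{6.2}, $\Rad(G)$ contains a copy of $\Rad(N/[N,N])$, to which the first case applies.
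\end{proof}

\begin{proof}[Proof of Corollary \ref{1.3}]
If $G$ is amenable, then it is virtually soluble by the Tits alternative \cite{T}, and we apply Theorem \ref{1.2}. Suppose that $G$ is not amenable. A linear group is C*-simple exactly when its amenable radical is trivial \cite[Theorem 1.6]{BKKO}, and the quotient of a linear group by a finite normal subgroup is linear. Hence $G$ is almost C*-simple if and only if its amenable radical is finite, and we apply Theorem \ref{1.1}.
\end{proof}

\section{The Two Arens Products}
\noindent
Let $\Phi \mapsto \check\Phi$ denote the map on $\lo(G)''$ induced by inversion on $G$. It is an isometric anti-isomorphism from $(\lo(G)'', \Diamond)$ to $(\lo(G)'', \Box)$. The proof below uses a set which is large on the left but sparse on the right. The same asymmetry lies behind the existence of left-invariant means which are not right-invariant \cite{Pa}.

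\begin{proof}[Proof of Theorem \ref{1.4}]
Let $\pi \colon G \to Q$ be a surjection onto an ICC group, and let $D_n$ be finite, symmetric sets which contain $e$ and increase to $Q$. Choose $g_n \in Q$ inductively so that
\begin{align*}
g_ntg_n^{-1} &\notin D_n^2 && (t \in D_n \setminus \{e\}), \\
D_ng_nD_n \cap D_kg_k &= \emptyset && (k<n).
\end{align*}
These conditions exclude only finitely many points and finitely many cosets of centralizers of non-trivial elements. These centralizers have infinite index, and so by Neumann's lemma \cite{N} the excluded sets do not cover $Q$. The sets
$$X_1 = \bigcup_n D_{2n}g_{2n} \quad \text{and} \quad X_2 = \bigcup_n D_{2n+1}g_{2n+1}$$
are disjoint; let $X$ be their union. If $t \neq e$, then $D_ng_nt \cap D_kg_k = \emptyset$ as soon as $t \in D_{\max\{n,k\}}$. Hence $Xt \cap X$ is finite.

Choose $x_n \in G$ with $\pi(x_n) = g_n$, and let $q_1$ and $q_2$ be weak-* cluster points of $(\delta_{x_{2n}})$ and $(\delta_{x_{2n+1}})$, respectively. Take $y \in \partial G$, put $\kappa = \delta_y \circ E_0$, and define
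$$\Phi = \kappa \Box (q_1 - q_2) = \delta_y \circ (E_0T_{q_1} - E_0T_{q_2}).$$
By Lemma \ref{3.2}(iii), $\Phi \in \Rad(G)$.

The map $\pi'' \colon \lo(G)'' \to \lo(Q)''$ is a bounded homomorphism for each of the two products. It therefore suffices to show that $\Gamma = \pi''(\Phi)$ is not quasi-nilpotent for $\Diamond$, that is, that $\check\Gamma$ is not quasi-nilpotent for $\Box$. Every left translate of $\pi''(q_i)$ is concentrated on $X_i$ and vanishes on finite sets, and so the same is true of the mean $\pi''(\kappa \Box q_i)$. Hence $\check\Gamma$ is concentrated on $Y = X^{-1}$, it vanishes on finite sets, and $\check\Gamma(X_1^{-1}) = 1$.

The sets $tY \ (t \in Q)$ have pairwise finite intersections. Since $Q$ is countable, there are pairwise disjoint sets $Y_t \subset tY$ with $tY \setminus Y_t$ finite, and $t\check\Gamma$ is concentrated on $Y_t$. Given $\psi \in \li(Q)$, let $\varphi$ be equal to $\psi(t)$ on $Y_t \cap tX_1^{-1}$ for each $t$, and to zero elsewhere. Then $\langle t\check\Gamma, \varphi \rangle = \psi(t)$ for all $t$. Hence $T_{\check\Gamma}$ is surjective, and Lemma \ref{2.1}(ii) completes the proof.
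\end{proof}

\section{Open Problems}
\noindent
Let $G$ be a countable group with trivial amenable radical which is not C*-simple. We have shown that $\Rad(G)^{\Box 3} \neq \{0\}$, but we have not decided whether $\Rad(G)$ can be nilpotent. If it cannot, then among such groups C*-simplicity would be equivalent simply to nilpotency of the radical. The proof of Proposition \ref{4.1} depends on countability, and it would also be interesting to know whether Theorem \ref{1.1} holds for uncountable groups.

Theorem \ref{1.2} and Proposition \ref{3.3} show that $\Rad(\Z) \not\subset J(\Z)$, and we have no description of $\Rad(\Z)$. The elements constructed in Section 6 lie in the closure of the sum of the nilpotent ideals of $\lo(\Z)''$. Is this closure the whole radical?

Finally, among finitely generated groups Theorem \ref{1.4} leaves only the virtually nilpotent ones. The two radicals agree for abelian groups, but we do not know whether they agree for the discrete Heisenberg group.

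\end{document}
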